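\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{A Universal Polygon for Outer Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{$\spadesuit$\medskip}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\below{{\rm below}}
\def\abov{{\rm above}}

\begin{document}
\maketitle

\begin{abstract}
We construct one convex polygon, with vertices over the golden ring
$\Z[\phi]$, whose outer billiards system contains a scaled copy of
every rectangle exchange map defined over $\Q(\sqrt5)$. Each copy is a
first return map. It follows that the first return maps of this polygon
are not governed by any finite list of models, and that no algorithm
decides which points are periodic. Thus the finiteness phenomenon found
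by Boshernitzan and Carroll for quadratic interval exchanges does not
extend to outer billiards. The proof compactifies a walk on an infinite
grid into a torus, and then uses a renormalization of the torus to make
the walk simulate itself at all scales.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $P$ be a convex polygon and let $p$ be a point outside it. Draw the
ray from $p$ that touches $P$ and has $P$ on its left. If the ray meets
$P$ in a single vertex $v$, put $B(p)=2v-p$. The map $B$ is the
{\it outer billiards map\/}. Its square is a piecewise translation.

When $P$ has rational vertices, every orbit is periodic
[{\bf VS}], [{\bf Ko}], [{\bf GS}]. The next case is that of a quadratic
field, and here the main tool has been renormalization: one finds a first
return map that reappears at a smaller scale. We recall some of the
results, for outer billiards and for related maps.

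\begin{itemize}
\item Boshernitzan and Carroll [{\bf BC}] treat every interval exchange
map over a quadratic field. Repeated inducing on the exchanged intervals
produces only finitely many maps, up to scale.
\item Tabachnikov [{\bf T}] renormalizes outer billiards on the regular
pentagon. See [{\bf BKRT}] for the present state of knowledge about
regular polygons.
\item Quadratic piecewise rotations are renormalized in [{\bf AKT}],
[{\bf KLV}] and [{\bf ABPS}]. In the last two papers the scheme is used
to decide which points are periodic.
\item Schwartz [{\bf S2}] treats the Penrose kite, which has unbounded
orbits. He compactifies the system into a torus and finds the
renormalization there. He expects similar schemes to exist very generally.
\item Hooper [{\bf H}], Schwartz [{\bf S3}], and Lowenstein and Vivaldi
[{\bf LV}] renormalize whole families of planar maps.
\end{itemize}

Lowenstein and Vivaldi observe that the known results point consistently
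to a two-dimensional analogue of the Boshernitzan--Carroll theorem. We
consider this problem for outer billiards. Given a polygon over a
quadratic field, do finitely many first return maps describe its dynamics
at all small scales? We will show that the answer is no. A single polygon
can contain everything in a large class of systems.

\subsection{The Universal Polygon}

Let $\phi$ be the golden ratio and let $K=\Q(\sqrt5)$. All our rectangles
have horizontal and vertical sides. A {\it rectangle exchange map\/}
$f:\Delta\to\Delta$ cuts a rectangle $\Delta$ into finitely many smaller
ones and reassembles it from them by translations. We call $f$
{\it golden\/} if all the vertices and translation vectors lie in $K^2$.
A {\it homothety\/} is a map $z\mapsto\lambda z+c$ with $\lambda>0$.

\begin{theorem}\label{main}
There is a convex polygon $P$, with vertices in $\Z[\phi]^2$, that has the
following property. For every golden rectangle exchange map
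$f:\Delta\to\Delta$ there is a homothety $h$, defined over $K$, such that
the first return map of $B$ to $h(\Delta)$ equals $h\circ f\circ h^{-1}$
off a countable union of lines.
\end{theorem}

The point is the order of the quantifiers. The polygon is chosen once, and
$f$ may have any number of pieces. The description of $f$ is stored in the
location of $h(\Delta)$.

\subsection{Two Consequences}

Say that a polygon has {\it finite type\/} if there is a finite list of
polygon exchange maps with the following property. Almost every point
outside the polygon has arbitrarily small polygonal neighborhoods whose
first return maps are affinely conjugate, up to null sets, to members of
the list. This is a weak form of the Boshernitzan--Carroll conclusion,
because the neighborhoods may be chosen freely.

\begin{corollary}\label{finite}
The polygon $P$ does not have finite type.
\end{corollary}

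One could try other definitions of renormalizability. The next result
excludes every definition that comes with a test for periodicity.

\begin{theorem}\label{undec}
The polygon $P$ can be chosen so that no algorithm decides, given a point
of $K^2$ with a well defined orbit, whether that orbit is periodic.
\end{theorem}

\noindent{\bf Remarks:}\newline
(i) Our construction is effective, but $P$ has an enormous number of sides,
and we have not written it down. No step of the proof uses a computer.\newline
(ii) The orbits we study are bounded. We prove nothing new about unbounded
orbits, for which see [{\bf S1}].\newline
(iii) Undecidable trajectories are known for ordinary billiards and optical
systems [{\bf Moo}], [{\bf RTY}], [{\bf MR}]. Those constructions typically
shift stored digits by means of curved mirrors or lenses. Outer billiards on
a polygon is a piecewise isometry and has no way to shift digits.

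\subsection{Discussion}

Our method comes from [{\bf S2}]. In that paper a motion on an infinite
lattice, the arithmetic graph, is controlled by an exchange map on a torus,
and a renormalization of the torus carries orbits to coarser orbits.
Schwartz starts from a given system and discovers this structure. We start
from the structure and design the system.

Our lattice is divided into rooms, and renormalization turns the rooms into
the cells of another lattice of the same kind. A finite automaton can use
its position within a room as memory. In this way it can simulate a second
automaton that walks from room to room. We arrange for the second automaton
to be a copy of the first, so the simulation continues through all scales.
Each scale stores one symbol, and together the scales form a tape. On this
tape we write a program for $f$.

Two further ideas are borrowed. Self-simulation by means of Kleene's
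recursion theorem comes from the work of G\'acs [{\bf Ga}] on cellular
automata and of Durand, Romashchenko and Shen [{\bf DRS}] on tilings. Making
a computation reversible by walking around its tree of configurations comes
from [{\bf Si}], [{\bf LMT}] and [{\bf KO}]. We prove the versions we need.

\subsection{Overview of the Paper}

In \S2 we define the grid, its renormalization, and the walkers that move on
it. In \S3 we explain how to turn programs into walkers. In \S4 we state the
Simulation Theorem and the Realization Theorem. In \S5 we deduce the results
above from these two theorems. We prove the Simulation Theorem in \S6 and the
Realization Theorem in \S7. The last two chapters are independent of each other.

\section{The Golden Grid}

\subsection{Basic Definition}

Take an integer $m>1$ with $m\equiv1$ mod $6$, and put
\begin{equation}
\alpha=\phi^{-m},\qquad S=\phi^m-\phi^{-m},\qquad\hbox{so that}\qquad
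\alpha^2+S\alpha=1 .
\end{equation}
The Lucas number $S$ is an odd integer. Later we will take it large. The
number $\alpha$ is a unit of the ring $\Z[\alpha]=\Z+\Z\alpha$. Call a real
number {\it regular\/} if it is not in this ring.

A {\it cell\/} is a point $z=(u,v)$ of the torus $(\R/\Z)^2$ with regular
coordinates, which we represent in $(0,1)$. A {\it move\/} is one of the
five vectors $d=0,\pm(1,0),\pm(0,1)$. It takes $z$ to $z+\alpha d$. The cells
reachable from $z$ form a copy of $\Z^2$, called a {\it grid\/}. The torus is
a compactification of each grid.

The column through $z$ is a {\it wall\/} if $u<\alpha$, and the row through
$z$ is a wall if $v<\alpha$. The {\it label\/} $\ell(z)$ is the pair of bits
recording these two facts. The walls divide a grid into rectangular
{\it rooms\/}. Each room includes its left wall and its bottom wall.

\subsection{Renormalization}

Write $\{x\}$ for the fractional part of $x$. For $u,v\in(0,1)$ define
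\begin{equation}
\rho(u)=\{\alpha-u/\alpha\},\qquad R(u,v)=(\rho(u),\rho(v)).
\end{equation}
We call $(\lfloor u/\alpha\rfloor,\lfloor v/\alpha\rfloor)$ the
{\it room coordinates\/} of $(u,v)$.

\begin{lemma}[Renormalization]\label{ren}
The following statements hold, as do their analogues for rows.
\begin{enumerate}
\item The integer $i=\lfloor u/\alpha\rfloor$ is the distance from the cell
to the left wall of its room.
\item The number $\rho(u)$ is regular and is constant on a room. It increases
by $\alpha$ mod $1$ when we pass to the next room on the right.
\item The room has width $S+1$ if $\rho(u)<\alpha$, and width $S$ otherwise.
\item We have $u=\alpha(i+\{\alpha-\rho(u)\})$. Any $i\in\{0,\dots,S-1\}$ can
occur together with any regular value of $\rho(u)$.
\end{enumerate}
\end{lemma}

\startproof
Write $u=i\alpha+w$ with $0<w<\alpha$. Among $u,u-\alpha,\dots,w$ only the
last number is less than $\alpha$. This gives Statement 1. We have
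$\rho(u)=\{\alpha-w/\alpha\}$, which depends only on $w$ and is regular
because $\alpha$ is a unit. Solving for $w$ gives the formula in Statement 4.
For $i<S$ this formula always yields a regular number in $(0,1)$.

Now note that $w+S\alpha=1+w-\alpha^2$. If $w>\alpha^2$, the next wall is $S$
steps away and has coordinate $w-\alpha^2$. If $w<\alpha^2$, it is $S+1$ steps
away and has coordinate $w-\alpha^2+\alpha$. In both cases $w/\alpha$ drops by
$\alpha$ mod $1$. Finally, $w<\alpha^2$ if and only if $\rho(u)<\alpha$.
\endproof

So $R$ identifies the rooms of one grid with the cells of another. Since $S$
is odd, the parities of the width and height of the room of $z$ determine the
label $\ell(Rz)$.

\begin{lemma}\label{cyl}
Prescribe the room coordinates of $z,Rz,\dots,R^{k-1}z$, with all entries
less than $S$. Let $C$ be the set of cells having these coordinates. Then $C$
lies in a square of side $\alpha^k$, and $R^k$ maps $C$ bijectively onto the
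set of all cells. For even $k$, the inverse of this bijection agrees on
$(\alpha,1)^2$ with a homothety defined over $K$.
\end{lemma}

\startproof
The map $u'\mapsto\alpha(i+\{\alpha-u'\})$ is affine with slope $-\alpha$ on
each of the intervals $(0,\alpha)$ and $(\alpha,1)$. Its image is contained in
$(i\alpha,(i+1)\alpha)$, which lies in one of these two intervals. Now compose
$k$ such maps.
\endproof

\subsection{Walkers}

A {\it walker\/} consists of a finite set $Q$ of states, a move $d(s)$ for each
$s\in Q$, and a permutation $\pi_\ell$ of $Q$ for each of the four labels. It
acts on pairs (state, cell) by
\begin{equation}
W(s,z)=(s',\,z+\alpha d(s')),\qquad s'=\pi_{\ell(z)}(s).
\end{equation}
This map is a bijection, since $s'$ determines $z$ and then $s$. Notice that
the data defining a walker do not involve $\alpha$.

Some walkers come with distinct states $I_q$ and $O_q$, indexed by a finite
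set and having move $0$. We call these states {\it gates\/}. The
{\it closure\/} $\widehat W$ is the walker obtained by following each
$\pi_\ell$ with the involution that swaps every $I_q$ with $O_q$. Thus the
closure re-enters at $I_q$ whenever $W$ would leave at $O_q$.

\section{Programs and Tours}

\subsection{Programs}

It is easier to design automata that need not be invertible. A
{\it program\/} has finitely many states and finitely many
{\it instructions\/} $\iota=(p,L,p',d)$. Here $p,p'$ are states, $L$ is a set
of labels, and $d$ is a move. Instructions with the same $p$ have disjoint
sets $L$. The program defines a directed graph whose vertices are the pairs
$(p,z)$. The instruction $\iota$ gives an edge from $(p,z)$ to
$(p',z+\alpha d)$ whenever $\ell(z)\in L$. Each vertex has at most one outgoing
edge, and so starts a unique path.

Our programs have {\it entry states\/} ${\rm in}_q$ and {\it exit states\/}
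${\rm out}_q$. No instruction leads to ${\rm in}_q$ and exactly one leaves it.
No instruction leaves ${\rm out}_q$ and exactly one leads to it. These special
instructions are distinct, allow all labels, and have move $0$.

We single out a set of states, containing the entry and exit states, and call
the vertices in these states {\it stations\/}. A vertex $y$ {\it feeds\/} a
station $w$ if $w$ is the first station after $y$ on the path from $y$.

\subsection{The Tour Lemma}

We associate to each program a walker, called its {\it tour\/}. For each
instruction $\iota$ with move $d$, the tour has two states $\iota^+$ and
$\iota^-$, with moves $d$ and $-d$. They mean that we have just traversed
$\iota$ forwards or backwards.

Fix a label $\ell$ and a state $p$ of the program. List the instructions
leading to $p$ as $\iota_1,\dots,\iota_n$, in an order fixed once and for all.
If an instruction $\kappa$ leaves $p$ and allows $\ell$, let $\pi_\ell$ act by
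$$\iota_1^+\mapsto\iota_2^-,\quad\dots,\quad\iota_{n-1}^+\mapsto\iota_n^-,
\quad\iota_n^+\mapsto\kappa^+,\quad\kappa^-\mapsto\iota_1^- .$$
For $n=0$ this means $\kappa^-\mapsto\kappa^+$. If there is no such $\kappa$,
replace the last two assignments by $\iota_n^+\mapsto\iota_1^-$. Finally, let
$\pi_\ell(\iota^-)=\iota^+$ whenever $\iota$ does not allow $\ell$. Each state
occurs once as an input and once as an output, so $\pi_\ell$ is a permutation.

In words, the tour leaves each vertex by the next edge in a cyclic order, with
the outgoing edge listed last. It also tries the incoming edges that do not
exist, and comes straight back from them. The gates $I_q$ and $O_q$ are the
forward states of the instructions that leave ${\rm in}_q$ and enter
${\rm out}_q$.

\begin{lemma}[Tour]
Let $w_0=({\rm in}_q,z),w_1,\dots,w_r$ be consecutive stations along a path.
Suppose that each $w_i$ with $i\geq1$ is fed by only finitely many vertices,
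and by no station other than $w_{i-1}$. Then the orbit of $(I_q,z)$ under the
tour follows the path as far as $w_r$, apart from finite detours. It meets no
further gate on the way, except that it arrives at $(O_{q'},z')$ if
$w_r=({\rm out}_{q'},z')$.
\end{lemma}

\startproof
Suppose the tour has just followed the path to a vertex $y$, which lies after
$w_{i-1}$ and no later than $w_i$. Before leaving by the outgoing edge, it
tries some of the other incoming edges at $y$. The vertices that flow into $y$
through such an edge form a tree. This tree contains no station, because a
station nearest to $y$ in it would be a second station feeding $w_i$. Hence all
its vertices feed $w_i$, and the tree is finite.

By induction on the height of the tree, the tour goes around it and returns to
$y$ along the same edge. So the tour eventually takes the outgoing edge. The
special instructions allow all labels, so a gate occurs only on a genuine edge
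incident to an entry or exit vertex. The detours contain no such edges.
\endproof

\subsection{Rectangle Exchanges as Walkers}

\begin{lemma}\label{rem}
Let $f:\Delta\to\Delta$ be a golden rectangle exchange map. After conjugating
$f$ by a homothety over $K$, we have $\Delta\subset(\alpha,1)^2$, and there is a
walker $W$ with a state $s_0$ whose first return map to $\{s_0\}\times\Delta$
agrees with $f$ on all cells.
\end{lemma}

\startproof
Multiply by an integer to put the data of $f$ in $\Z[\alpha]$. Then multiply by
a power of the unit $\alpha$, and translate by a vector in $\Z[\alpha]^2$, to
put $\Delta$ in $(\alpha,1)^2$. Extend $f$ by the identity to the torus. Now $f$
permutes the cells, and each of its translations is a finite sequence of moves.

The wall bit of $u+j\alpha$ equals
$\lfloor u+j\alpha\rfloor-\lfloor u+(j-1)\alpha\rfloor$. So the bits with
$|j|\leq r$ determine the integers $\lfloor u+j\alpha\rfloor$ for $|j|\leq r$.
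These integers tell us on which side of $\{-j\alpha\}$ the point $u$ lies. It
follows that, for $r$ large, the labels within $r$ steps of a cell determine
which piece of $f$ contains it.

Write a program without loops that reads these labels, returns to its starting
cell, performs the appropriate moves, and exits. Its only stations are its
entry and exit vertices. Since $f$ is injective, the Tour Lemma applies. The
tour takes $(I,z)$ to $(O,f(z))$ with no gate in between. Let $W$ be the closure
of the tour and let $s_0=I$.
\endproof

\section{Structural Results}

\subsection{Token Machines}

A {\it token machine\/} has a finite set $A$ of {\it tokens\/} and a finite set
of {\it symbols\/}. Each symbol is either {\it ordinary\/} or {\it top\/}. The
rules consist of the following data.
\begin{itemize}
\item An injective partial map $\delta$ from the set of triples $(\sigma,q,t)$
to itself. Here $\sigma\in\{\below,\abov\}$, $q\in A$, and $t$ is ordinary.
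\item For each label $\ell$, an injective partial map $\delta_\ell$ from the set
of pairs $(q,t)$ to itself, where $t$ is a top symbol.
\item A move $d(q,t)$ for each such pair.
\end{itemize}
A {\it tape\/} is a stack of symbols $t_0,t_1,\dots$, with site $0$ at the
bottom. Either it is infinite and all its symbols are ordinary, or it is finite
and only its last symbol is a top symbol. A finite tape comes with a cell $y$,
called its {\it pointer\/}.

Suppose that the token $q$ arrives from the side $\sigma$ at a site holding an
ordinary symbol $t$, and that $\delta(\sigma,q,t)=(\sigma',q',t')$. Then the
symbol becomes $t'$, and the token becomes $q'$ and leaves by the side
$\sigma'$. At a top site we compute $(q',t')=\delta_{\ell(y)}(q,t)$ instead. The
pointer makes the move $d(q',t')$, and the token leaves downwards.

We {\it send in\/} a token by having it arrive at site $0$ from below. It
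{\it comes back\/} if it leaves site $0$ downwards. It {\it jams\/} if it meets
an undefined rule.

\subsection{The Simulation Theorem}

Suppose we have assigned a positive integer $c(t)<S$ to each symbol. A cell $z$
{\it encodes\/} a tape if $R^jz$ has room coordinates $(c(t_j),0)$ for every
site $j$. When the tape has finite length $k$, we also require that $R^kz$ be
the pointer. Observe that $Rz$ then encodes the tape with site $0$ removed.

\begin{theorem}[Simulation]
For every token machine there is a walker $M$, with gates $I_q,O_q$ for
$q\in A$, and an injective assignment $t\mapsto c(t)$, such that the following
holds for all sufficiently large $S$. Let $z$ encode a tape on which the token
$q$, when sent in, never jams. Then the $M$-orbit of $(I_q,z)$ meets a gate at a
positive time if and only if the token comes back. In that case the first
meeting is at $(O_{q'},z')$, where $q'$ is the final token and $z'$ encodes the
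final tape.
\end{theorem}

\subsection{The Realization Theorem}

\begin{theorem}[Realization]
Fix $\alpha$ and a walker $W$ with state set $Q$. There is a convex polygon with
vertices in $\Z[\phi]^2$, an integer $N$, and a family of homotheties $H_s$ over
$K$, for $s\in Q$, with the following properties. The squares $H_s((0,1)^2)$ are
disjoint. If $W(s,z)=(s',z')$, then the outer billiards orbit of $H_s(z)$ first
returns to the union of these squares after $N$ steps, at the point $H_{s'}(z')$.
\end{theorem}

\section{Applications}

\subsection{The Interpreter}

Our first token machine runs a program written on its tape. There are ten
{\it letters\/}: the four nonzero moves, a letter $X_\ell$ for each label, a
letter $C$ (cycle), and a letter $Z$ (pause). A token consists of a letter and a
bit. A symbol consists of a letter and possibly a bit, and is marked as ordinary
or top. Top symbols always have a bit. Here are the rules.
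\begin{itemize}
\item Arriving at an ordinary site from below, the token swaps letters with the
site and continues up.
\item At the top site, the token swaps letters with the site. If its new letter
is $C$, or is $X_\ell$ with $\ell$ the label of the pointer, it also swaps bits.
If its new letter is a move and its bit is $1$, the pointer makes that move.
\item Arriving at an ordinary site from above, the token continues down. If its
letter is $C$ and the site has a bit, it first swaps bits with the site.
\end{itemize}
These rules are injective. On a finite tape the token always comes back. We call
its trip a {\it round\/}, and we start each round with the token left by the
previous one.

\begin{lemma}\label{interp}
Let $W$ be a walker with at least two states. There is an even integer $k$, and
there are distinct pairs $(q_s,\tau_s)$ for the states $s$ of $W$, each
consisting of a token and a tape of length $k$, with the following property.
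If $W(s,y)=(s',y')$ and we start from $(q_s,\tau_s)$ with pointer $y$, then the
first of these pairs to recur is $(q_{s'},\tau_{s'})$, and the pointer is then $y'$.
\end{lemma}

\startproof
Identify the states of $W$ with $\Z/n$. Use a tape in which exactly $n-1$ sites
have bits. Number these sites $1,\dots,n-1$ from the top down, and give the token
the number $0$. We represent the state $s$ by setting bit number $s$ to $1$ and
all the other bits to $0$.

Each round shifts the $k+1$ letters on the token and the tape cyclically, and
{\it executes\/} the letter that the token picks up at the top. Executing $C$
adds $1$ to the position of every bit. Executing $X_\ell$ swaps bits $0$ and $1$
if the pointer has label $\ell$. So $k+1$ rounds execute a word of our choice and
restore the letters to their places.

The word $C^iX_\ell C^{n-i}$ transposes two adjacent positions when the label is
$\ell$, and does nothing otherwise. Adjacent transpositions generate the
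symmetric group. Hence some word applies $\pi_{\ell(y)}$ to the state. Follow it
by the words $C^{n-s}\,d(s)\,C^s$, one for each state $s$ with $d(s)\neq0$. The
resulting word performs one step of $W$.

Append $C^n$, and then a nonempty block of $Z$'s, so that the total length is
$k+1$ with $k\geq n$ even. The cyclic shifts of this word are distinct. So none
of our pairs recurs before $k+1$ rounds have passed.
\endproof

\subsection{The Turing Machine}

A {\it reversible Turing machine\/} has a two-sided tape $(a_j)_{j\in\Z}$ and an
injective partial rule $(p,a)\mapsto(p',a')$ on states and symbols. After
applying the rule, the head moves in a direction $e(p')=\pm1$ that depends only
on the new state. The machine starts at position $0$, in a state $p_0$ that the
rule never produces, and halts when the rule is undefined. We use the theorem of
Lecerf [{\bf Le}] and Bennett [{\bf Be}] in the following form; see also
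[{\bf Mor}]. {\it There is such a machine for which halting, on tapes with
finitely many nonblank symbols, is undecidable.}

We turn this machine into a token machine having only ordinary symbols. Site $0$
holds a marker $\#$, and site $j\geq1$ holds the pair $(a_{j-1},a_{-j})$. The
tokens are the pairs $(p,\epsilon)$ with $\epsilon=\pm1$. Set $e(p_0)=1$. The
token $(p,\epsilon)$ travels up if $\epsilon e(p)=1$ and down otherwise, and we
define a rule $\delta_0$ only for arrivals consistent with this.

At a site $j\geq1$, the token applies the Turing rule to the first or second
entry of the pair, according as $\epsilon$ is $1$ or $-1$. At $\#$, a token
$(p,\epsilon)$ with $p\neq p_0$ arriving from above is sent back up as
$(p,-\epsilon)$. The token $q_0=(p_0,1)$, arriving at $\#$ from below, continues
up. The rule $\delta_0$ is injective. The token $q_0$ never comes back, and it
jams exactly when the Turing machine halts.

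To remove the jams, replace each token $q$ by two tokens $q^\pm$. Whenever
$\delta_0(\sigma,q,t)=(\sigma',q',t')$, put
$$\delta(\sigma,q^+,t)=(\sigma',q'^+,t'),\qquad
\delta(\sigma',q'^-,t')=(\sigma,q^-,t).$$
In all remaining cases, $\delta$ changes the sign of the token and leaves
$\sigma$ and $t$ alone. Then $\delta$ is a bijection.

If the Turing machine runs forever, $q_0^+$ never comes back. If it halts, the
token turns around, retraces its steps, and comes back as $q_0^-$ with the tape
restored. When $q_0^-$ is sent in, it comes back at once as $q_0^+$.

\subsection{Proof of Theorem \ref{main}}

Take the disjoint union of the two token machines above. Let $M$ be the walker
given by the Simulation Theorem, and fix a sufficiently large $S$. Let $P$ be
the polygon given by the Realization Theorem for the closure $\widehat M$. These
choices do not depend on $f$.

Given $f$, take $W$ and $s_0$ from Lemma \ref{rem}, and take $k$ and the pairs
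$(q_s,\tau_s)$ from Lemma \ref{interp}. Let $C_s$ be the set of cells that encode
$\tau_s$ with some pointer. The sets $\{I_{q_s}\}\times C_s$ are disjoint, and by
Lemma \ref{cyl} the map $R^k$ identifies each $C_s$ with the set of all cells.

By the Simulation Theorem, the successive visits of $\widehat M$ to the gates
follow the successive rounds of the interpreter. So, under our identification,
the first return map of $\widehat M$ to the union of the sets
$\{I_{q_s}\}\times C_s$ is $W$.

On $\Delta\subset(\alpha,1)^2$, the inverse of $R^k|C_{s_0}$ is a homothety $g$.
Put $I=I_{q_{s_0}}$. By Lemma \ref{rem}, the first return map of $\widehat M$ to
$\{I\}\times g(\Delta)$ is $g\circ f\circ g^{-1}$. The homothety $h=H_I\circ g$ is
the one we want. The only points we have excluded are those with a coordinate
that is not regular, and they lie on countably many lines.

\subsection{Proof of Corollary \ref{finite}}

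For each positive integer $c$, consider the golden rectangle exchange map
$f_c(x,y)=(\{x+c\phi\},y)$ of the unit square. Let $\Gamma_c=\Z+\Z c\phi$.

Let $U$ be any nonempty open polygon in the square. The translation vectors of
the first return map to $U$ lie in $\Gamma_c\times\{0\}$. Conversely, every
sufficiently small element of this group joins a positive measure set of points
of $U$ to other points of $U$ in the same orbits. Since $\Gamma_c$ is dense in
$\R$, its small elements generate it. Hence the translation vectors generate
exactly $\Gamma_c\times\{0\}$.

An affine conjugacy between such return maps of $f_c$ and $f_{c'}$ therefore
gives $\Gamma_c=\lambda\Gamma_{c'}$ for some real $\lambda$. Now $\Gamma_c$ is a
ring with $1$, so it equals $\{x:x\Gamma_c\subset\Gamma_c\}$. This last set is
unchanged when $\Gamma_c$ is scaled. Hence $c=c'$.

By Theorem \ref{main}, each $f_c$ occupies an open square outside $P$. A list
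witnessing finite type would need a different member for each $c$.

\subsection{Proof of Theorem \ref{undec}}

For $0<c<S$ define
\begin{equation}
u_c=\alpha+\frac{c\alpha}{1+\alpha},\qquad v_0=\frac{\alpha^2}{1+\alpha}.
\end{equation}
We have $\alpha<u_c<1$ and $u_c=\alpha(c+1+\alpha-u_c)$. Likewise $0<v_0<\alpha$
and $v_0=\alpha(\alpha-v_0)$. So $(u_c,v_0)$ is fixed by $R$ and has room
coordinates $(c,0)$. Both numbers are regular, because $\alpha$ is a unit and
$$\frac{c}{1+\alpha}=\frac{c\,(\alpha+S-1)}{S}$$
lies in $\Z[\alpha]$ only when $S$ divides $c$.

Hence the constant tape of blank pairs is encoded by a cell in $K^2$. Given an
input to the Turing machine, we apply Statement 4 of Lemma \ref{ren} finitely
many times and compute a cell $z\in K^2$ that encodes the corresponding tape. By
Lemma \ref{cyl}, no other cell encodes it.

Put $I=I_{q_0^+}$. If the Turing machine halts, the token and the tape are
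restored after two rounds, so $(I,z)$ is periodic under $\widehat M$. If it does
not halt, the Simulation Theorem says that the orbit never meets a gate again,
so $(I,z)$ is not periodic. Thus the point $H_I(z)\in K^2$, whose outer
billiards orbit is well defined, is periodic if and only if the machine halts.

\section{Proof of the Simulation Theorem}

\subsection{Counters}

A two-counter machine can increment a counter, decrement a positive counter, and
test a counter for zero. We need Minsky's theorem [{\bf Mi}] with a small addition.

\begin{lemma}\label{minsky}
Let $E$ be a finite set. From an index for a partial computable function $g$,
which sends nonnegative integers $n$ to pairs $(n',\epsilon)$ with
$\epsilon\in E$, we can compute a two-counter machine with the following
properties. Its stopping states are indexed by $E$, and it only stops with second
counter $0$.
\begin{enumerate}
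\item Started at $(2^n,0)$, it stops if and only if $g(n)$ is defined. If
$g(n)=(n',\epsilon)$, it stops in state $\epsilon$ at $(2^{n'},0)$.
\item Started at $(x,0)$, where $x$ is not a power of $2$, it does not stop with
a power of $2$ in the first counter.
\end{enumerate}
\end{lemma}

\startproof
Compute $g$ on a register machine with input and output in the first register.
Have it clear the other registers at the end. At the start, have it check that
they are zero, and loop forever if they are not.

Minsky's simulation stores the registers as the exponents of the first few primes
$2,3,5,\dots$ in the first counter. It uses only multiplication, exact division
and divisibility tests by these primes, and each operation ends with the second
counter at $0$. This gives Statement 1. As for Statement 2, the value $x=0$ never
changes, and a factor of $x$ prime to all these primes is never removed. Any
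other $x$ that is not a power of $2$ fails the initial check.
\endproof

A program can use the room coordinates $(i,j)$ as two counters. It tests for zero
by looking for a wall. It decrements by stepping left or down. It increments by
stepping right or up, and its path ends if it has thereby reached the next wall.
So the program either runs the counter machine correctly, inside one room, or
comes to a dead end. There is no dead end if the counters stay below $S$. In
particular, the program can {\it transpose\/} $(i,0)$ to $(0,i)$ and back.

\subsection{The Program}

Let $e$ be an index for a partial computable function
$$F_e:(\mu,n,\ell)\mapsto(\mu',n',d).$$
Here $n,n'$ are nonnegative integers, $\ell$ is a label, and $d$ is a move. The
{\it mode\/} $\mu$ is ${\rm run}$ or some ${\rm in}_q$, and $\mu'$ is ${\rm run}$
or some ${\rm out}_q$. We define a program $D_e$ whose stations are the vertices
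in the states ${\rm in}_q$, ${\rm run}$ and ${\rm out}_q$. From a station
$(\mu,z)$ that is not an exit, it does the following.
\begin{enumerate}
\item If $\mu$ is an entry state, perform the special entry instruction. In any
case, check that $j=0$, and end the path if it is not.
\item Walk up to the next wall and back, recording the parity of the height of
the room. Transpose, do the same for the width, and transpose back. The program
now knows $\ell=\ell(Rz)$.
\item Run the counter machine of Lemma \ref{minsky} for $n\mapsto F_e(\mu,n,\ell)$.
Its stopping state records $\mu'$ and $d$.
\item Go to the neighboring room in the direction $d$, keeping the same room
coordinates. For a vertical $d$, take one step and continue until standing on a
wall. For a horizontal $d$, transpose, do the same, and transpose back.
\item Pass to the state $\mu'$, using the special exit instruction if $\mu'$ is
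an exit state.
\end{enumerate}
The program $D_e$ does not depend on $S$. It can be computed from $e$, whether or
not $F_e$ is defined anywhere. Call a cell an {\it $n$-cell\/} if its room
coordinates are $(2^n,0)$. Our construction has three properties.
\begin{itemize}
\item[(P1)] Each station is fed by finitely many vertices. Indeed, a path from
any vertex to the next station runs through some of Steps 1--5 in order, and each
step stays within a bounded number of rooms.
\item[(P2)] Suppose a station $(\mu,z)$ feeds $(\mu',z')$, and $z'$ is an
$n'$-cell. Then, for some $n$ and $d$, the cell $z$ is an $n$-cell and
\begin{equation}\label{leg}
F_e(\mu,n,\ell(Rz))=(\mu',n',d),\qquad Rz'=Rz+\alpha d .
\end{equation}
This follows from Lemmas \ref{minsky} and \ref{ren}.
\item[(P3)] Conversely, suppose $z$ is an $n$-cell and $F_e(\mu,n,\ell(Rz))$ is
defined. If $S$ exceeds all the counter values in this computation, then
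$(\mu,z)$ feeds the station at the $n'$-cell described by Equation \ref{leg}.
\end{itemize}

\subsection{The Fixed Point}

Let $M_e$ be the tour of $D_e$, with state set $Q_e$. Number the pairs $(t,s)$
effectively, where $t$ is a symbol and $s\in Q_e\cup\{\bot\}$. We identify each
pair with its number. Think of $t$ as the symbol stored at the present scale, and
of $s$ as the state of a walker at the next scale. The value $\bot$ means that
this walker is asleep.

We define a partial function $G_e$, of the same type as $F_e$, by three rules. Its
input is $(\mu,(t,s),\ell)$, and it is undefined when no rule applies.
\begin{enumerate}
\item Let $t$ be a top symbol, $\mu={\rm in}_q$ and $s=\bot$. If
$\delta_\ell(q,t)=(q',t')$, the output is $({\rm out}_{q'},(t',\bot),d(q',t'))$.
\item Let $t$ be ordinary. If $\mu={\rm in}_q$ and $s=\bot$, put $\sigma=\below$.
If $\mu={\rm run}$ and $s=O_q$, put $\sigma=\abov$. Suppose that
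$\delta(\sigma,q,t)=(\sigma',q',t')$. The output is
$$({\rm out}_{q'},(t',\bot),0)\ \hbox{ if }\sigma'=\below,\qquad
({\rm run},(t',I_{q'}),0)\ \hbox{ if }\sigma'=\abov .$$
\item Let $t$ be ordinary and $\mu={\rm run}$. Suppose that $s\in Q_e$ is not one
of the gates $O_q$, and that $s'=\pi_\ell(s)$ is not one of the gates $I_q$. The
output is $({\rm run},(t,s'),d(s'))$.
\end{enumerate}

The function $G_e$ is computable uniformly in $e$. Kleene's recursion theorem
[{\bf R}] says that, for any such family, there is an index $e$ with $F_e=G_e$.
Fix this index and write $M=M_e$. Put $c(t)=2^n$, where $n$ is the number of
$(t,\bot)$.

The function $F_e$ has a finite domain. We require $S$ to exceed every $c(t)$ and
all the counter values in these finitely many computations. There is no
circularity here, because $M$ was defined without reference to $S$.

\begin{lemma}\label{unique}
Let $z'$ be an $n'$-cell. At most one station feeds a given station $(\mu',z')$.
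\end{lemma}

\startproof
We use (P2). The outputs of the three rules are disjoint. Rule 1 writes a top
symbol. Rule 2 writes an ordinary symbol together with $\bot$ or some $I_q$. Rule
3 writes an ordinary symbol together with some other state. So $(\mu',n')$
determines the rule that was used.

In each rule, $(\mu',n')$ also determines $d$. Hence we know $Rz$ and its label.
Since $\delta_\ell$, $\delta$ and $\pi_\ell$ are injective, we know $\mu$ and $n$.
Finally, $n$ and $Rz$ determine $z$ by Lemma \ref{ren}.
\endproof

By (P1), (P3) and Lemma \ref{unique}, the Tour Lemma applies to every sequence of
stations generated by our three rules from an entry vertex. Rule 3 says that $M$,
standing at $z$, carries out one step of $M$ at $Rz$.

\subsection{The Induction}

Let $z$ encode a tape, and send in the token $q$. Say that an {\it excursion\/}
begins when the token leaves site $0$ upwards, and ends when it returns there. An
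excursion is itself a run of the token machine, on the tape with site $0$ removed.

\begin{lemma}\label{forward}
If the token comes back, then the conclusion of the Simulation Theorem holds.
\end{lemma}

\startproof
We use induction on the number of steps the token takes, for all tapes at once.
Follow the path of $D_e$ from $({\rm in}_q,z)$. Rules 1 and 2 copy the action of
the token at site $0$.

Suppose Rule 2 starts an excursion with the token $q_1$. Let $y$ be the image
under $R$ of the current cell, so that $y$ encodes the sites above $0$. The
excursion is shorter than the whole run. By induction, the $M$-orbit of
$(I_{q_1},y)$ reaches some $(O_{q_2},y')$ with no gate in between. Here $q_2$ is
the returning token and $y'$ encodes the new contents of those sites. Rule 3
copies this orbit step by step, leaving the symbol at site $0$ unchanged. Then
Rule 2 applies with $\sigma=\abov$.

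Continuing in this way, the path ends at $({\rm out}_{q'},z')$, where $q'$ is the
final token and $z'$ encodes the final tape. Now apply the Tour Lemma.
\endproof

\begin{lemma}
Suppose the token never jams and the $M$-orbit of $(I_q,z)$ meets a gate at a
positive time. Then the token comes back.
\end{lemma}

\startproof
We use induction on the time $T$ of the first meeting, again for all tapes at
once. Suppose that the token does not come back. As in Lemma \ref{forward}, the
path of $D_e$ copies each excursion that ends. If they all end, there are
infinitely many of them. The path then has infinitely many stations, and by the
Tour Lemma the orbit never meets a gate. This is a contradiction.

So some excursion never ends. Let $(I_{q_1},y)$ be its starting point at the next
scale. If the $M$-orbit of $(I_{q_1},y)$ never meets a gate, Rule 3 applies
forever and we have the same contradiction. Otherwise, let $T'$ be the time of its
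first meeting. Rule 3 applies at least $T'-1$ times after the excursion begins. So
the path passes through at least $T'$ stations in the state ${\rm run}$.

Consecutive stations are at least two edges apart, so the Tour Lemma gives $T>T'$.
By induction the excursion ends, which is again a contradiction.
\endproof

These two lemmas prove the Simulation Theorem.

\section{Proof of the Realization Theorem}

\subsection{Slips}

Take an oriented line and a vector $w$ that is a positive multiple of its
direction. The corresponding {\it slip\/} translates the open left half-plane by
$w$ and fixes the open right half-plane. It is undefined on the line. Reversing
the orientation, and replacing $w$ by $-w$, changes the slip only by a translation.

We will write $W$ as a product of slips and translations, and then produce each
slip from one short side of the polygon. There are two constraints. The inverse of
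a slip is not a slip, and a convex polygon has at most two sides in each direction.

A {\it configuration\/} is an ordered list of $r$ distinct points. When we apply
slips to a configuration, we require that their lines miss the points.

\begin{lemma}\label{trans}
Any configuration can be carried to any other by translations and by horizontal
and vertical slips.
\end{lemma}

\startproof
Call a map {\it available\/} if its restriction to any finite set is a product of
this kind. If $g$ is nondecreasing, then the shears
$$(a,b)\mapsto(a+g(b),b),\qquad(a,b)\mapsto(a,b-g(a))$$
are available. To see this, place a slip between each two consecutive heights, or
abscissas, where $g$ increases.

In particular $U(a,b)=(a+b,b)$ and $V(a,b)=(a,b-a)$ are available. The matrix $UV$
has trace $1$ and determinant $1$, so $(UV)^6$ is the identity. Hence $U^{-1}$ and
$V^{-1}$ are available. On a finite set, any function becomes nondecreasing after
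we add a large integer multiple of the identity. So the two shears above are
available for every $g$.

Given a configuration, use a vertical shear to make the heights distinct. Use a
horizontal shear to give the $n$th point abscissa $n$. Use a vertical shear to move
it to $(n,0)$. The inverses of these shears are available too.
\endproof

\begin{lemma}[Transport]
Given configurations $(x_n)$ and $(y_n)$, there is a number $\eta>0$ and a list of
horizontal and vertical unit vectors $d_1,\dots,d_J$ with the following property.
Let $d'_j,x'_n,y'_n\in K^2$ be within $\eta$ of $d_j,x_n,y_n$. Then there are slips
in the directions $d'_1,\dots,d'_J$, followed by a translation, all defined over
$K$, whose product translates the $\eta$-disk about each $x'_n$ by $y'_n-x'_n$.
\end{lemma}

\startproof
Use Lemma \ref{trans} to bring the $n$th point to $(n,n)$. Next perform $r-1$ very
small horizontal slips, and $r-1$ very small vertical slips, along lines separating
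consecutive points. Then use Lemma \ref{trans} to reach $(y_n)$. Move all the
translations to the end, which only relocates the lines.

Let the $j$th slip have vector $s_jd_j$, with $s_j>0$. Let $L_j$ be the set of
indices of the points on its left. For some vector $\tau$ we have
\begin{equation}\label{lin}
y_n-x_n=\tau+\sum_{j:\ n\in L_j}s_jd_j,\qquad n=1,\dots,r.
\end{equation}
Regard the right side as a linear map from the variables $(\tau,s_1,\dots,s_J)$ to
$\R^{2r}$. It is onto, because $\tau$ and the small slips already span $\R^{2r}$.

So, for nearby data, Equation \ref{lin} has a solution near the original one. When
the data lie in $K$, we can take the solution in $K$. The coefficients $s_j$ stay
positive. Choose lines over $K$, in the new directions, near the original lines.
The original lines miss the points by a definite margin. Hence, for small $\eta$,
each disk stays entirely on the correct side of each line.
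\endproof

\subsection{Cutting and Gluing}

Take two unit squares for each state of $W$. Let $E$ be the map that sends $(s,z)$
in the first copy to $(\pi_{\ell(z)}(s),z)$ in the second, and sends $(s,z)$ in the
second copy to $(s,z+\alpha d(s))$ in the first. On the first copy, $E^2=W$.

The map $E$ has a simple form. Each square is cut into four {\it old\/} rectangles
by one horizontal and one vertical line. It is also cut into four {\it new\/}
rectangles in the same way. The map $E$ translates the old rectangles onto the new
ones. Indeed, reading the label uses cuts at $\alpha$. Adding $\alpha$ to a
coordinate has its old cut at $1-\alpha$ and its new cut at $\alpha$, and
subtracting $\alpha$ has the reverse. For a coordinate that does not move, put both
cuts at $\alpha$.

Let $r$ be the number of squares. Shrink them by a small rational factor
$\varepsilon$, and place the $n$th square so that its old cuts cross at $(n,0)$. We
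now perform $E$ in eight stages.
\begin{enumerate}
\item Slip along the $x$-axis by $(1/2,0)$. This cuts each square in two.
\item Transport the $2r$ halves to positions near $(0,1),\dots,(0,2r)$, with their
old vertical cuts on the $y$-axis.
\item Slip along the $y$-axis by $(0,1/2)$. The $4r$ old rectangles are now
separated. From here on, regard them as new rectangles.
\item Group them in $2r$ pairs, each pair forming the left or right part of a
square. Transport the lower member of the $n$th pair so that its top left corner is
$(n,0)$. Transport the upper member so that its bottom left corner is $(n-1/2,0)$.
\item Slip along the $x$-axis by $(1/2,0)$. This joins each pair.
\item Transport the right part of the $n$th square so that its bottom left corner is
$(0,n)$. Transport the left part so that its bottom right corner is $(0,n-1/2)$.
\item Slip along the $y$-axis by $(0,1/2)$. This rebuilds the squares.
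\item Transport the squares to their original places.
\end{enumerate}
In each even stage, the pieces start and finish within $2\varepsilon$ of two
configurations that do not depend on $\varepsilon$. Apply the Transport Lemma to
these four pairs of configurations, and then fix $\varepsilon$ small enough.

We conclude that $E$ is a product of translations and slips over $K$. Four of the
slips are exactly horizontal, vertical, horizontal and vertical, in that order. Each
of the others may be given any direction over $K$ sufficiently near a specified
axis. The product is defined at every cell.

\subsection{The Star}

Let $L$ be a large multiple of $4$, and put
$$N_0=4L,\qquad\theta=\frac{\pi}{2}+\frac{2\pi}{N_0}=\frac{2\pi(L+1)}{N_0}.$$
Since $L+1$ is prime to $N_0$, the points $m_j=ie^{ij\theta}$, for $j\in\Z/N_0$, are
distinct points of the unit circle. The tangent lines at consecutive points bound a
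regular star polygon, with distinct vertices $q_j$. The side $q_jq_{j+1}$ has
midpoint $m_j$. This star has the following properties.
\begin{enumerate}
\item The oriented line $q_jq_{j+1}$ has all the other midpoints strictly on its left.
\item The sides numbered $0,L,2L,3L$ are horizontal, vertical, horizontal and vertical.
\item The sides that follow each of these four are alternately near the two axes. The
$j$th of them makes an angle of at most $2\pi j/N_0$ with an axis.
\end{enumerate}
Perturb the $q_j$ to rational points, keeping Properties 1 and 2, and let $m_j$ be the
new midpoints.

Assign Stages 1, 3, 5, 7 to the sides $0,L,2L,3L$. Assign the slips of each even stage,
in order, to sides soon after the preceding one of these four. Leave at least one
unassigned side after each slip. For $L$ large and the perturbation small, Property 3
lets us do this with each slip parallel to its side.

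\subsection{The Polygon}

Let $\lambda>0$ be a small rational number. Near $q_j$ we use the coordinate $z$ given by
$$p=q_j+(-1)^j\lambda z .$$
This is consistent, because $N_0$ is even. Reflection in the point $m_j+(-1)^j\lambda c$
sends the point with coordinate $z$ near $q_j$ to the point with coordinate $z-2c$ near
$q_{j+1}$.

For an unassigned side $j$, we mark one point $m_j+(-1)^j\lambda c_j$, where $c_j\in K^2$
is at our disposal. Suppose instead that a slip is assigned to side $j$. Orient its line
in the direction $(-1)^j(q_{j+1}-q_j)$. Let $w$ be its vector, and let $c_j\in K^2$ be a
point on its line. We mark the two points
$$a_j=m_j+(-1)^j\lambda(c_j-w/2),\qquad b_j=m_j+(-1)^j\lambda c_j .$$
The vector $b_j-a_j$ is a positive multiple of $q_{j+1}-q_j$. In the coordinate $z$, the
oriented line $a_jb_j$ is exactly the line of the slip. Let $P$ be the convex hull of all
the marked points.

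Let $z$ range over a fixed bounded set, and take $\lambda$ small. By Property 1, the ray
from $p$ through a point marked for side $j$ has all the points marked for other sides
strictly on its left. So at an unassigned side, $B$ acts as $z\mapsto z-2c_j$.

At an assigned side, the point $p$ lies behind both $a_j$ and $b_j$. If $p$ is to the left
of the line $a_jb_j$, then $b_j$ is to the left of the ray from $p$ through $a_j$. In this
case $B$ reflects $p$ in $a_j$, and acts as $z\mapsto z+w-2c_j$. If $p$ is to the right of
the line, then $B$ reflects $p$ in $b_j$, and acts as $z\mapsto z-2c_j$. So $B$ performs
the assigned slip, followed by a translation.

Each slip is followed by an unassigned side. We choose the vectors $c_j$ at the unassigned
sides so that the translations between slips are those required by the eight stages. These
choices do not depend on $\lambda$, and they determine the bounded set of values that $z$
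can take. Now fix $\lambda$.

In the coordinate near $q_0$, the map $B^{N_0}$ agrees with $E$ on all cells of our
squares. The intermediate points of the orbit lie near the other vertices $q_j$. Take
$N=2N_0$, and let $H_s$ be the placement of the first square belonging to the state $s$.
Finally, scale the plane by an integer to move the vertices of $P$ from $K^2$ into
$\Z[\phi]^2$. This completes the proof of the Realization Theorem.

\section{References}

\parindent=0pt \parskip=5pt

[{\bf ABPS}] S. Akiyama, H. Brunotte, A. Peth\H{o} and W. Steiner, {\it Periodicity of
certain piecewise affine planar maps\/}, Tsukuba J. Math. {\bf 32} (2008).

[{\bf AKT}] R. Adler, B. Kitchens and C. Tresser, {\it Dynamics of non-ergodic piecewise
affine maps of the torus\/}, Ergodic Theory Dynam. Systems {\bf 21} (2001).

[{\bf Be}] C. H. Bennett, {\it Logical reversibility of computation\/}, IBM J. Res.
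Develop. {\bf 17} (1973).

[{\bf BC}] M. Boshernitzan and C. Carroll, {\it An extension of Lagrange's theorem to
interval exchange transformations over quadratic fields\/}, J. Anal. Math. {\bf 72} (1997).

[{\bf BKRT}] A. Belyi, A. Kanel-Belov, Ph. Rukhovich and V. Timorin, {\it Aperiodic points
for outer billiards\/}, arXiv:2311.09643.

[{\bf DRS}] B. Durand, A. Romashchenko and A. Shen, {\it Fixed-point tile sets and their
applications\/}, J. Comput. System Sci. {\bf 78} (2012).

[{\bf Ga}] P. G\'acs, {\it Reliable computation with cellular automata\/}, J. Comput.
System Sci. {\bf 32} (1986).

[{\bf GS}] E. Gutkin and N. Sim\'anyi, {\it Dual polygonal billiards and necklace
dynamics\/}, Comm. Math. Phys. {\bf 143} (1992).

[{\bf H}] W. P. Hooper, {\it Renormalization of polygon exchange maps arising from corner
percolation\/}, Invent. Math. {\bf 191} (2013).

[{\bf KLV}] K. Kouptsov, J. Lowenstein and F. Vivaldi, {\it Quadratic rational rotations of
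the torus and dual lattice maps\/}, Nonlinearity {\bf 15} (2002).

[{\bf Ko}] R. Ko{\l}odziej, {\it The antibilliard outside a polygon\/}, Bull. Polish Acad.
Sci. Math. {\bf 37} (1989).

[{\bf KO}] M. Kunc and A. Okhotin, {\it Reversibility of computations in graph-walking
automata\/}, Inform. and Comput. {\bf 275} (2020).

[{\bf Le}] Y. Lecerf, {\it Machines de Turing r\'eversibles\/}, C. R. Acad. Sci. Paris
{\bf 257} (1963).

[{\bf LMT}] K.-J. Lange, P. McKenzie and A. Tapp, {\it Reversible space equals
deterministic space\/}, J. Comput. System Sci. {\bf 60} (2000).

[{\bf LV}] J. Lowenstein and F. Vivaldi, {\it Renormalization of a one-parameter family of
piecewise isometries\/}, arXiv:1406.6910.

[{\bf Mi}] M. Minsky, {\it Computation: Finite and Infinite Machines\/}, Prentice-Hall (1967).

[{\bf Moo}] C. Moore, {\it Unpredictability and undecidability in dynamical systems\/},
Phys. Rev. Lett. {\bf 64} (1990).

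[{\bf Mor}] K. Morita, {\it Theory of Reversible Computing\/}, Springer (2017).

[{\bf MR}] E. Miranda and I. Ramos, {\it Two-dimensional billiards are Turing complete\/},
arXiv:2512.19156.

[{\bf R}] H. Rogers, {\it Theory of Recursive Functions and Effective Computability\/},
McGraw-Hill (1967).

[{\bf RTY}] J. Reif, J. D. Tygar and A. Yoshida, {\it Computability and complexity of ray
tracing\/}, Discrete Comput. Geom. {\bf 11} (1994).

[{\bf S1}] R. E. Schwartz, {\it Outer Billiards on Kites\/}, Ann. of Math. Studies
{\bf 171} (2009).

[{\bf S2}] R. E. Schwartz, {\it Outer billiards on the Penrose kite: compactification and
renormalization\/}, arXiv:1102.4635.

[{\bf S3}] R. E. Schwartz, {\it The Octagonal PETs\/}, Amer. Math. Soc. (2014).

[{\bf Si}] M. Sipser, {\it Halting space-bounded computations\/}, Theoret. Comput. Sci.
{\bf 10} (1980).

[{\bf T}] S. Tabachnikov, {\it On the dual billiard problem\/}, Adv. Math. {\bf 115} (1995).

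[{\bf VS}] F. Vivaldi and A. Shaidenko, {\it Global stability of a class of discontinuous
dual billiards\/}, Comm. Math. Phys. {\bf 110} (1987).

\end{document}
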